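# Exact envelopes and universal multifractality of delocalized states in one-dimensional non-reciprocal quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The left and right Lyapunov exponents of a non-reciprocal quasicrystal locate its localization transition, but they do not distinguish extended from critical states. We determine the delocalized eigenstates themselves, for rings with arbitrary analytic hoppings and potential and a frequency of bounded type. At regular energies, the envelope equals a running product of the dominant hopping alone, up to size-independent factors. The state is extended if this hopping has no zero, and strictly multifractal otherwise. For quadratic frequencies and typical positions of the zeros, the fractal dimensions depend only on the frequency and the number of zeros. This proves the numerically observed extended-critical transitions of the non-reciprocal off-diagonal Aubry-André and mosaic models. It also excludes a recently proposed localization threshold for logarithmically correlated quasiperiodic envelopes.

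## I. Introduction

Quasiperiodic lattices, unlike one-dimensional random ones [1], support both extended and localized states [2]. When the hopping has incommensurately distributed zeros, critical states can occupy whole regions of parameter space [3,4]. Their multifractality is usually inferred from finite-size scaling. Exact multifractal spectra are known for special states of substitution chains [5].

Non-reciprocal hopping produces the skin effect on an open chain and delocalized states with complex energies on a ring [6,7]. These energies lie on level curves of a Lyapunov exponent (LE) [8,9]. The localized states decay at different rates on their two sides [10].

Li, Cheng, Zhu and Li [11] computed the two LEs, $\gamma_l$ and $\gamma_r$, for models with modulated hopping, using Avila's global theory [12]. They found numerically that the delocalized states change from extended to critical where $\gamma_l-\gamma_r$ changes sign. Since exponential rates cannot resolve power laws, the LEs do not establish this transition.

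Explicit envelopes have since been found in chains that a gauge transformation makes uniform. Chen *et al.* [13] solved such a chain and fitted a fractal dimension near $0.61$. Tong, Ding and Yang [14] showed that the logarithm of a related envelope has logarithmically growing variance, and proposed that it localizes beyond a threshold. Related gauge constructions appear in Ref. [15]. The chains solved in Refs. [13,14] have no potential and a constant product of left and right hoppings. Even there, the fractal dimensions were obtained numerically.

Here we remove both restrictions and derive the multifractality. Theorem 1 gives the envelope. Theorem 2 gives a necessary and sufficient condition for criticality and excludes the threshold of Ref. [14]. Theorem 3 shows that the exponents are universal. The envelopes are products of shifted Sudler sine products. For one unshifted product at a quadratic irrational, power-law growth of the positive moments and a central limit theorem are known [16,17]. We need several arbitrarily placed zeros, moments of both signs and strict convexity, and we prove these directly.

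Section II derives the envelope and Sec. III its multifractal spectrum. Sections IV and V treat the off-diagonal Aubry-André (AA) model and the mosaic model. Section VI concludes.

## II. Non-reciprocal quasiperiodic ring

On a ring of $N$ sites, consider

$$
H=\sum_j\left(a_jc_j^\dagger c_{j+1}+b_jc_{j+1}^\dagger c_j+V_jc_j^\dagger c_j\right),\tag{1}
$$

where

$$
V_j=V(y_j),\quad a_j=a(z_j),\quad b_j=b(z_j),\qquad y_j=\theta+j\alpha_N,\quad z_j=y_j+\nu\alpha_N .
$$

The functions $a,b,V$ are analytic, 1-periodic and possibly complex, with $a,b\not\equiv0$. The offset $\nu$ is fixed. We write $e(y)=e^{2\pi iy}$, and $\|y\|$ for the distance to the nearest integer. Positive constants $C,c$ are independent of the size, the eigenstate and all scale indices. The notation $X\asymp Y$ means $cY\le X\le CY$.

Set $I_a=\int_0^1\ln|a|$ and $I_b=\int_0^1\ln|b|$. We make three assumptions.

1. The frequency has bounded type: $\|k\alpha\|\ge c_0/|k|$ for $k\ne0$. The $\alpha_N$ are reduced fractions with denominator $N$ and $|\alpha-\alpha_N|\le C/N^2$, for example Fibonacci ratios.
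2. $I_a\ne I_b$. The hopping with the larger integral is called *dominant*. Its real zeros modulo 1, repeated by multiplicity, are $x_1,\dots,x_m$.
3. No bond is exceptionally close to one of these zeros:

$$
R_N:=1+\sum_{i=1}^m\ln^+\frac1{N\min_j\|z_j-x_i\|}=o(\ln N).
$$

Each dyadic range contains boundedly many admissible sizes. The Borel-Cantelli lemma therefore gives $R_N=O(\ln\ln N)$ for almost every $\theta$. The same holds at fixed $\theta$ for almost every position of each zero.

### A. Gauge transformation

With $w=E-V$, the eigenequation is

$$
a_j\psi_{j+1}+b_{j-1}\psi_{j-1}=w(y_j)\psi_j.\tag{2}
$$

The substitution $u_j=\psi_j\prod_{k=0}^{j-1}a_k$ turns it into

$$
u_{j+1}=w(y_j)u_j-a_{j-1}b_{j-1}u_{j-1}.\tag{3}
$$

In the infinite chain, the transfer matrix of Eq. (3) is

$$
A(y)=\begin{pmatrix}w(y)&-(ab)\big(y+(\nu-1)\alpha\big)\\1&0\end{pmatrix}.
$$

Let $L(E,\epsilon)$ be the largest LE of $A(\cdot+i\epsilon)$ at frequency $\alpha$, and put $L(E)=L(E,0)$. The asymmetric LEs of Ref. [11] are

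$$
\gamma_l=L-I_a,\qquad\gamma_r=L-I_b,\qquad\Delta_\gamma=\gamma_l-\gamma_r=I_b-I_a.
$$

Define the normalized running product

$$
\Pi^a_j=\prod_{k=0}^{j-1}\frac{|a_k|}{\bar a},\qquad\bar a^N=\prod_{k=0}^{N-1}|a_k|,
$$

and likewise $\Pi^b_j$. If $a_jb_j=1$ and $V=0$, Eq. (3) has plane-wave solutions, and $|\psi_j|\propto1/\Pi^a_j=\Pi^b_j$ [13,14]. In general Eq. (3) is itself quasiperiodic and has no explicit solution.

### B. Asymmetric transfer matrix at regular energies

Call $E$ *regular* if $L(E,\epsilon)$ is affine near $\epsilon=0$. We use the following results of Avila, Jitomirskaya and Sadel [18, Theorems 1.2-1.4 and Sec. 3], which allow singular matrices. See Ref. [19] for self-adjoint Jacobi operators.

- The function $L(E,\epsilon)$ is convex in $\epsilon$ and affine on a short interval on each side of $0$.
- If the two LEs of $A$ differ, that is, $L(E)>(I_a+I_b)/2$, the one-sided slopes at $0$ are integer multiples of $2\pi$.
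- If in addition $E$ is regular, then $A$ is *dominated*. There is a continuous family of open discs $\mathcal C(y)\subset\mathbb{CP}^1$ such that $A(y)$ has no kernel in $\overline{\mathcal C(y)}$ and maps it into $\mathcal C(y+\alpha)$.

**Theorem 1.** *Let $\Omega\subset\mathbb C$ be compact, and suppose that every $E\in\Omega$ with $L(E)\ge\max(I_a,I_b)$ is regular. For large $N$, every eigenstate with eigenvalue in $\Omega$ can be normalized so that, for all $j$,*

$$
\begin{aligned}
|\psi_j|+|a_j\psi_{j+1}|&\asymp1/\Pi^a_j&&\text{if }I_a>I_b,\\
|\psi_j|+|b_{j-1}\psi_{j-1}|&\asymp\Pi^b_j&&\text{if }I_b>I_a.
\end{aligned}\tag{4}
$$

*Proof.* The reflection $j\to-j$ exchanges the hoppings. It replaces $L(E,\epsilon)$ by $L(E,-\epsilon)$, because the reflected matrices are conjugate, through $\mathrm{diag}(1,-ab)$, to the transposes of $A$ in reverse order. We may thus assume $I_a>I_b$. By compactness, it suffices to treat a sequence of eigenvalues $E_N\to E\in\Omega$.

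*Smooth sums.* Assumption 1 gives $\|k\alpha_N\|\ge c/|k|$ whenever $N\nmid k$. Let $F$ be periodic and $C^3$, with ring average $\bar F$. Summing its Fourier series along the ring gives

$$
\Big|\sum_{k<j}\big(F(y_k)-\bar F\big)\Big|\le C\|F\|_{C^3},\qquad\Big|\bar F-\int F\Big|\le \frac{C\|F\|_{C^3}}{N^{3}}.\tag{5}
$$

Now $\ln|a|$ is a smooth function plus $\sum_i\ln|2\sin\pi(y-x_i)|$, and $\ln|b|$ has a similar form. Using $\prod_{k<N}|2\sin\pi(x+k/N)|=|2\sin\pi Nx|$, we obtain

$$
\ln\prod_k|a_k|=NI_a+O(R_N),\qquad\ln\prod_k|b_k|\le NI_b+O(1).\tag{6}
$$

*Monodromy.* Let $A_N$ be the matrix $A$ at energy $E_N$ and frequency $\alpha_N$. Put $M_N=A_N(y_{N-1})\cdots A_N(y_0)$. Periodicity of $\psi$ makes $(u_0,u_{-1})^{\top}$ an eigenvector of $M_N$ with eigenvalue $\prod a_k$. Since $\det M_N=\prod a_kb_k$, the other eigenvalue is $\prod b_k$. By Eq. (6), it has smaller modulus.

Cut $M_N$ into blocks of fixed length $k$ and average over the positions of the cuts. Since the phases are equally spaced, submultiplicativity gives

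$$
I_a\le\limsup_N\frac1N\ln\|M_N\|\le\frac1k\int_0^1\ln\|A(y+(k-1)\alpha)\cdots A(y)\|\,dy .
$$

Letting $k\to\infty$ yields $L(E)\ge I_a$. Hence $E$ is regular and $A$ is dominated.

*Invariant line.* The disc condition is open. For large $N$ it holds for $A_N$ and $\alpha_N$ on a fixed strip $|\mathrm{Im}\,y|\le\epsilon_0$, with the discs $\mathcal C(\mathrm{Re}\,y)$. The maps contract the Poincaré metrics of these discs uniformly. Their iterates therefore converge to a holomorphic invariant line $U_N(y)\in\mathcal C(\mathrm{Re}\,y)$.

Cauchy estimates bound the derivatives of $U_N$ independently of $N$. Thus

$$
F_N(y)=\ln\frac{\|A_N(y)v\|}{\|v\|},\qquad 0\ne v\in U_N(y),
$$

has a uniformly bounded $C^3$ norm on the real circle.

The line $U_N(y_0)$ is the attracting eigenline of $M_N$. It belongs to the eigenvalue of larger modulus, so it contains $(u_0,u_{-1})^\top$. Normalize this vector to length one. Then

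$$
\|(u_j,u_{j-1})\|=\exp\sum_{k<j}F_N(y_k).
$$

Taking $j=N$ shows that $\bar F_N=\ln\bar a$. Equation (5) then gives $|u_j|+|u_{j+1}|\asymp\bar a^{\,j}$. Division by $\prod_{k<j}|a_k|$ proves Eq. (4). ∎

The proof uses only that $w$ is analytic in $y$ on a fixed strip and continuous in $E$. Let $\Pi_j$ denote the running product of the dominant hopping. As the hoppings are bounded, Eq. (4) implies, for every $q>0$,

$$
\sum_j|\psi_j|^{2q}\asymp\sum_j\Pi_j^{qs},\qquad s=\begin{cases}-2,&I_a>I_b,\\+2,&I_b>I_a.\end{cases}\tag{7}
$$

The energy, the potential and the weaker hopping affect only the constants.

### C. Test for regularity

Suppose that $w$ and $ab$ are trigonometric polynomials of degree at most one and two, respectively. Conjugate $A$ by $\mathrm{diag}(1,e(\pm y))$ and multiply it by $e(\pm y)$. As $\mathrm{Im}\,y\to\pm\infty$, the result tends to a constant matrix. Write its spectral radius as $e^{L_\pm}$. Upper semicontinuity of the LE gives

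$$
\limsup_{\epsilon\to\pm\infty}\,[L(E,\epsilon)-2\pi|\epsilon|]\le L_\pm .
$$

The hypothesis of Theorem 1 then holds whenever

$$
\max(L_+,L_-)<\max(I_a,I_b)\quad\text{on }\Omega.\tag{8}
$$

Indeed, let $L(E)\ge\max(I_a,I_b)$. A positive right slope at $\epsilon=0$ is at least $2\pi$, and convexity would force $L(E)\le L_+$. A negative left slope would likewise force $L(E)\le L_-$. Both contradict Eq. (8), so by convexity both slopes vanish.

## III. Multifractal spectrum

For $q>0$, define the participation moments and, for $q\ne1$, the finite-size dimensions:

$$
P_q=\frac{\sum_j|\psi_j|^{2q}}{\big(\sum_j|\psi_j|^2\big)^q},\qquad D_q^{(N)}=-\frac{\ln P_q}{(q-1)\ln N}.
$$

If the dominant hopping has no zero, Eq. (5) gives $\Pi_j\asymp1$, and hence $P_q\asymp N^{1-q}$. We now take $m\ge1$.

### A. Decomposition into scales

The singular part of the logarithm of the dominant hopping is

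$$
\ell(y)=\sum_i\ln|2\sin\pi(y-x_i)|=-\sum_i\sum_{k\ne0}\frac{e(k(y-x_i))}{2|k|}.
$$

Fix $\eta\ge2$ and a smooth even cutoff $0\le\chi\le1$, equal to $1$ for $|t|\le1/2$ and to $0$ for $|t|\ge1$. For $n\ge1$, obtain $\ell_n$ by multiplying the $k$th Fourier coefficient by $\chi(k/\eta^n)-\chi(k/\eta^{n-1})$. Let $f_n$ be the zero-mean solution of

$$
f_n(y+\alpha)-f_n(y)=\ell_n(y).
$$

Write $\ell_{l,n}=\sum_{l<k\le n}\ell_k$ and $f_{l,n}=\sum_{l<k\le n}f_k$, and define

$$
Z_{l,n}(s)=\int_0^1e^{sf_{l,n}(y)}dy .
$$

Poisson summation gives

$$
\ell_n(y)=\sum_i\sum_{k\in\mathbb Z}h\big(\eta^n(y-x_i+k)\big),\qquad h(u)=-\int\frac{\chi(t)-\chi(\eta t)}{2|t|}\,e(tu)\,dt .
$$

The function $h$ is smooth and rapidly decreasing, and $h(0)=-\ln\eta$. Use $h(u)=h(0)+O(u)$ for $|u|\le1$ and $h(u)=O(u^{-2})$ otherwise. Summing over scales, with $M=\eta^l$ and $n\le\infty$, we find

$$
\ell_{l,n}(y)=-\sum_i\min\Big\{(n-l)\ln\eta,\ \ln^+\frac1{M\|y-x_i\|}\Big\}+O\Big(\sum_i\frac1{(1+M\|y-x_i\|)^2}\Big).\tag{9}
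$$

By Assumption 1, any $Q$ consecutive points of an $\alpha$-orbit are $c/Q$-separated and $C/Q$-dense. In particular,

$$
\sum_{0\le k<Q}(1+M\|y+k\alpha\|)^{-2}\le C(1+Q/M).\tag{10}
$$

Three estimates follow.

**Each scale is bounded:**

$$
|f_n|\le C,\qquad|f_n'|\le C\eta^n.\tag{11}
$$

Every harmonic $k$ of $f_n$ satisfies $\|k\alpha\|\ge d:=c_0\eta^{-n}$. Choose a Schwartz function $\rho$ with $\hat\rho(0)=1$ and $\hat\rho$ supported in $(-1,1)$. Put $\rho_j=d\,\rho(dj)$. Poisson summation gives $\sum_j\rho_j=1$ and $\sum_j\rho_jf_n(y+j\alpha)=0$. Hence

$$
f_n(y)=\sum_j\rho_j\,[f_n(y)-f_n(y+j\alpha)].
$$

By Eqs. (9) and (10), the bracket is $O(1+|j|\eta^{-n})$, so $f_n$ is bounded. Bernstein's inequality bounds its derivative.

**Small scales are almost monotone along the orbit.** For any fixed $C_1$,

$$
f_{l,n}(y+k\alpha)\le f_{l,n}(y)+C,\qquad0\le k\le C_1\eta^l.\tag{12}
$$

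To see this, sum Eq. (9) along the orbit, discard the negative term and apply Eq. (10). This is where we use that the singularities are zeros of the hopping and not poles.

**Scales almost factorize.** For $k\le l\le n$,

$$
\big|\ln Z_{k,n}(s)-\ln Z_{k,l}(s)-\ln Z_{l,n}(s)\big|\le C|s|.\tag{13}
$$

Let $X=e^{sf_{k,l}}$ and $Y=e^{sf_{l,n}}$. Choose a continued-fraction denominator $Q\asymp\eta^l$. The points $j\alpha$, $0\le j<Q$, lie within $1/Q$ of distinct multiples of $1/Q$. Since $|(\ln X)'|\le C|s|Q$,

$$
\frac1Q\sum_{j<Q}X(y\pm j\alpha)=e^{O(|s|)}\int X .
$$

For $s\ge0$, Eq. (12) gives

$$
e^{-Cs}Y(y+j\alpha)\le Y(y)\le e^{Cs}Y(y-j\alpha).\tag{14}
$$

Multiply by $X(y)$, integrate, shift the variable and average over $j$. This proves Eq. (13). For $s<0$, exchange the two directions.

We now return to the ring and set $n=\lfloor\ln N/\ln\eta\rfloor$. Equation (9) and the equal spacing of the $z_k$ give $\sum_{k<N}|\ell_{n,\infty}(z_k)|=O(R_N)$. Equation (11) and $|\alpha-\alpha_N|\le C/N^2$ give

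$$
\ell_{0,n}(z_k)=f_{0,n}(z_{k+1})-f_{0,n}(z_k)+O(1/N).
$$

The smooth part is controlled by Eq. (5). Telescoping, and subtracting the ring average, we obtain

$$
\ln\Pi_j=f_{0,n}(z_j)-f_{0,n}(z_0)+O(R_N).
$$

The function $f_{0,n}$ changes by $O(1)$ over a distance $1/N$, so ring averages of its exponentials are comparable to integrals. Equation (7) becomes

$$
P_q=N^{1-q}\,\frac{Z_{0,n}(qs)}{Z_{0,n}(s)^q}\,e^{O(R_N)}.\tag{15}
$$

This formula holds for any profile $|\psi_j|^2\propto\Pi_j^s$. Its derivation also applies if, at the same sizes, the phases advance by $\alpha$ instead of $\alpha_N$.

### B. Extended-critical criterion

**Theorem 2.** *Consider the eigenstates covered by Theorem 1.*

*(i) If the dominant hopping has no real zero, then $P_q\asymp N^{1-q}$ for all $q>0$.*

*(ii) If it has a real zero, every sequence of sizes has a subsequence along which $D_q^{(N)}$ converges for all $q>0$, $q\ne1$, to a limit common to these eigenstates. Every such limit is strictly decreasing in $q$, and*

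$$
0<c\le D_q<1
$$

*with $c$ independent of $q$.*

*Part (ii) also holds for the profile $|\psi_j|^2\propto\Pi_j^s$, for every real $s\ne0$.*

*Proof.* Part (i) was shown above. For part (ii), we establish a Gibbs property of the kind used for quasi-Bernoulli measures [20]. Constants may now depend on $s$.

Let $\mu_s$ have density $e^{sf_{0,n}}/Z_{0,n}(s)$. A *level-$l$ interval* is a dyadic interval of length $2^{-\lceil l\log_2\eta\rceil}$. Each has at least two, and boundedly many, children at the next level.

Let $J$ have level $l\le n$. For a suitable $C_1$, the translates $J+j\alpha$, $0\le j\le C_1\eta^l$, cover the circle with bounded overlap. So do the translates $J-j\alpha$. Integrating Eq. (14) over $J$ and summing over this range of $j$ gives

$$
\int_Je^{sf_{l,n}}\asymp|J|\,Z_{l,n}(s).
$$

Together with Eqs. (11) and (13), this yields

$$
\mu_s(J)\asymp|J|\,\frac{e^{sf_{0,l}(y)}}{Z_{0,l}(s)},\qquad y\in J.\tag{16}
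$$

*Lower bound.* By Eqs. (11) and (16), every child carries at least a fixed fraction $c_1$ of its parent's mass. Each therefore carries at most the fraction $1-c_1$. Applying Eq. (16) at level $n$ gives

$$
\max_y\frac{e^{sf_{0,n}(y)}}{Z_{0,n}(s)}\le C\eta^n(1-c_1)^n.
$$

For $q>1$, Eq. (15) then implies

$$
\liminf_N D_q^{(N)}\ge-\frac{\ln(1-c_1)}{\ln\eta}>0.\tag{17}
$$

*Strict convexity.* Every level-$l$ interval $J$ contains points $y'=x_1-j'\alpha$ and $y''=x_1+\alpha+j''\alpha$ with $0\le j',j''\le C_1\eta^l$. By Eqs. (12) and (9),

$$
f_{l,l+r}(y')-f_{l,l+r}(y'')\ge-\ell_{l,l+r}(x_1)-C\ge r\ln\eta-C .
$$

The function $f_{0,l}$ varies by only $O(1)$ on $J$. Let $J',J''$ be the level-$(l+r)$ intervals containing $y',y''$, and fix $s\ne s'$. By Eq. (16), for a sufficiently large fixed $r$, the ratios $\mu_s(J')/\mu_s(J'')$ and $\mu_{s'}(J')/\mu_{s'}(J'')$ differ by a factor of at least two.

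All conditional masses of level-$(l+r)$ subintervals of $J$ are bounded below. Summing over these subintervals therefore gives

$$
\sum_{K\subset J}\sqrt{\mu_s(K)\mu_{s'}(K)}\le(1-c_2)\sqrt{\mu_s(J)\mu_{s'}(J)},
$$

with $c_2>0$ independent of $J,l,n$. Iterating and applying the Cauchy-Schwarz inequality on the last level, we get

$$
Z_{0,n}\Big(\frac{s+s'}2\Big)\le(1-c_2)^{\lfloor n/r\rfloor}\sqrt{Z_{0,n}(s)Z_{0,n}(s')}.\tag{18}
$$

The convex functions $\ln Z_{0,n}(s)/(n\ln\eta)$ vanish at $s=0$ and are uniformly Lipschitz. They thus have subsequential limits $\beta(s)$. By Eq. (18), every such limit is strictly convex. Equation (15) gives

$$
\tau(q):=(q-1)D_q=q-1+q\beta(s)-\beta(qs).\tag{19}
$$

This function is strictly concave, with $\tau(0)=-1$ and $\tau(1)=0$. Its chord slope $D_q$ is therefore strictly decreasing, and $D_q<1$ for $q>0$. Monotonicity extends Eq. (17) to $q<1$. ∎

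In Ref. [14] the hoppings are $|t+\mu\cos(2\pi\alpha j+\theta)|^{\pm p}$, and $|\psi_j|^2\propto\Pi_j^{2p}$, with $\Pi_j$ built from $t+\mu\cos$. That work proposed $D_2=0$ for $p\ge2$ at the golden mean when $|\mu|>|t|$. Theorem 2 shows that, for every $p$ and almost every phase, $P_2$ decays at least as a power of $N$ along Fibonacci sizes. There is no such localization threshold, although the power may be small.

### C. Universal exponents

Let $\alpha$ be a quadratic irrational with conjugate $\alpha'$. For $v=(k,k')\in\mathbb Z^2$, define

$$
\delta(v)=k\alpha-k',\qquad\xi(v)=\frac{k\alpha'-k'}{\alpha'-\alpha}.
$$

Multiplication by a suitable unit of the quadratic field gives $B\in SL(2,\mathbb Z)$ and $\eta\ge2$ such that

$$
\delta(Bv)=\delta(v)/\eta,\qquad\xi(Bv)=\eta\,\xi(v).
$$

We use this $\eta$ above. With $\chi_r(t)=\chi(t/\eta^r)-\chi(t)$, define on the torus $\mathbb T^2$

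$$
\Phi_r(u)=-\sum_{v\ne0}\frac{\chi_r(\xi(v))}{4\pi i\,|\xi(v)|\,\delta(v)}\,e(v\cdot u),
$$

and set

$$
\mathcal B_r(s)=\int_{(\mathbb T^2)^m}\ln\left[\int_{\mathbb T^2}e^{s\sum_i\Phi_r(u-u_i)}du\right]du_1\cdots du_m .
$$

**Theorem 3.** *For almost every set of differences $x_i-x_1$, and without exception if $m=1$, the dimensions in Theorem 2(ii) converge along the full sequence of sizes to*

$$
D_q=1-\frac{\beta_m(2q)-q\beta_m(2)}{q-1}.\tag{20}
$$

*The function $\beta_m$ is even, strictly convex and determined by $\alpha$ and $m$. It satisfies*

$$
\beta_m(s)=\frac{\mathcal B_r(s)}{r\ln\eta}+O\Big(\frac{|s|}r\Big)\quad\text{for every }r\ge1,\tag{21}
$$

*and, as $s\to0$,*

$$
\beta_m(s)=\frac m2\sigma_\alpha^2s^2+O(|s|^{7/3}),\qquad\sigma_\alpha^2=\frac1{16\pi^2\ln\eta}\sum_{v\ne0\bmod B}\frac1{\xi(v)^2\delta(v)^2}.\tag{22}
$$

*Proof.* Fix $r$ and put $M=\eta^l$. Then

$$
f_{l,l+r}(y)=-\sum_i\sum_{k\ne0}\frac{\chi_r(k/M)\,e(k(y-x_i))}{2|k|\,(e(k\alpha)-1)}.
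$$

The contributing points $k\alpha$ are $c/(M\eta^r)$-separated. Hence the terms with $\|k\alpha\|>T/M$ have total $L^2$ norm $O_r(T^{-1/2})$, uniformly in $l$.

For the remaining terms, let $k'$ be the integer nearest to $k\alpha$ and write $(k,k')=B^lv$. Then $|\delta(v)|\le T$ and $k/M=\xi(v)+O(T/M^2)$. Thus $v$ ranges over a fixed finite set, and the coefficients converge to those of $\Phi_r$. This also shows that $\Phi_r\in L^2$.

Let $\Phi_{r,T}$ be the truncation of $\Phi_r$ to $|\delta(v)|\le T$, and put $S_l(y)=(B^\top)^l(y,0)\in\mathbb T^2$. We have shown that, in $L^2(dy)$,

$$
f_{l,l+r}(y)=\sum_i\Phi_{r,T}\big(S_l(y)-S_l(x_i)\big)+O_r(T^{-1/2})+o(1)\quad(l\to\infty).\tag{23}
$$

For fixed $v\ne0$, the integers $(B^lv)_1\sim\eta^l\xi(v)$ are eventually nonzero and distinct. This has two consequences.

- For uniformly distributed $y$, the law of $S_l(y)$ tends to the uniform measure on $\mathbb T^2$.
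- For almost every $(x_1,\dots,x_m)$, the sequence $(S_l(x_1),\dots,S_l(x_m))$, $l=0,r,2r,\dots$, is equidistributed in $(\mathbb T^2)^m$. This is Weyl's theorem that averages of distinct characters tend to zero almost everywhere [21].

Since $|f_{l,l+r}|\le Cr$, the first fact, applied with one zero, gives $|\Phi_r|\le Cr$ almost everywhere. We may therefore replace $e^{st}$, outside a bounded range of $t$, so that it becomes Lipschitz and bounded above and away from zero. The error in Eq. (23) then changes $\ln Z_{l,l+r}$ by $O_{r,s}(T^{-1/2})+o(1)$. Using both equidistribution statements and letting $T\to\infty$, we obtain

$$
\lim_{n\to\infty}\frac1n\sum_{j<n}\ln Z_{jr,(j+1)r}(s)=\mathcal B_r(s).
$$

By Eq. (13), every limit point of $\ln Z_{0,n}(s)/n$ lies within $C|s|/r$ of $\mathcal B_r(s)/r$. As $r$ is arbitrary, the limit exists and obeys Eq. (21).

A common translation of the zeros leaves $Z_{0,n}$ unchanged, so only their differences matter. The reflection $x_i\to-x_i$ replaces $f_n(y)$ by $-f_n(\alpha-y)$. Hence $\beta_m$ is even, and Eq. (19) gives Eq. (20).

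It remains to expand at small $s$. The functions $f_k$ and $f_{k'}$ are orthogonal for $|k-k'|\ge2$, so $\int f_{l,l+r}^2\le Cr$. Take $|s|=r^{-1/2}$ and split the $r$ scales into blocks of length at most $\lceil\sqrt r\rceil$. On each block, $sf$ is bounded and has zero mean, so its $\ln Z$ is $O(s^2\sqrt r)$. Equation (13) then gives

$$
Z_{l,l+r}(\pm r^{-1/2})\le C.
$$

This exponential moment bound controls the Taylor remainder. For $|s|\le\frac12r^{-1/2}$,

$$
\ln Z_{l,l+r}(s)=\frac{s^2}2\int f_{l,l+r}^2+O(|s|^3r^{3/2}).
$$

The preceding equidistribution argument shows that the average of $\int f_{l,l+r}^2$ over blocks tends to $m\|\Phi_r\|_2^2$. On each $B$-orbit, $\xi\delta$ is constant and $\sum\chi_r(\xi)^2=r+O(1)$. Therefore

$$
\|\Phi_r\|_2^2=(r+O(1))\,\sigma_\alpha^2\ln\eta .
$$

Inserting this in Eq. (21) with $r=\lceil|s|^{-4/3}\rceil$ proves Eq. (22). ∎

For the golden mean, take $\varphi=(1+\sqrt5)/2$ and $\eta=\varphi^2$. Then $|\xi\delta|=|\mathrm{Norm}\,\delta|/\sqrt5$, and each nonzero ideal of $\mathbb Z[\varphi]$ corresponds to four $B$-orbits. Since $\zeta_{\mathbb Q(\sqrt5)}(2)=2\pi^4/(75\sqrt5)$,

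$$
\sigma_\alpha^2=\frac{\pi^2}{60\sqrt5\,\ln\varphi}\approx0.153 .
$$

This is the variance constant in Borda's central limit theorem [17]. Here it fixes the curvature of the multifractal spectrum:

$$
\tau(q)=-1+[1+\beta_m(2)]\,q-2m\sigma_\alpha^2q^2+O(q^{7/3}).
$$

Different numbers of zeros therefore give different universality classes.

## IV. Non-reciprocal off-diagonal AA model

This model [11] has $\nu=1/2$ and

$$
a(z)=t+e^g\cos2\pi z,\qquad b(z)=t+e^{-g}\cos2\pi z,\qquad V(y)=2\lambda\cos2\pi y.
$$

Take $t,g>0$ and $\lambda\ge0$. Jensen's formula gives

$$
h_a:=2e^{I_a}=\begin{cases}t+\sqrt{t^2-e^{2g}},&t\ge e^g,\\e^g,&t<e^g,\end{cases}
$$

and $h_b$ follows by $g\to-g$. Put $h_*=\max(h_a,h_b)>1$.

The limiting matrices of Sec. II C have trace $-\lambda$ and determinant $1/4$. Thus $2e^{L_\pm}$ equals $1$ for $\lambda\le1$ and $\lambda+\sqrt{\lambda^2-1}$ for $\lambda\ge1$. Condition (8) holds at every energy precisely when

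$$
\lambda<\lambda_c=\tfrac12\,(h_*+h_*^{-1}).
$$

This is the localization threshold of Ref. [11]. Below it, for $\Delta_\gamma\ne0$, our theorems apply to **all $N$ eigenstates**.

If $h_a>h_b$, then $e^g>t$, since otherwise $h_a<h_b$. The dominant hopping $a$ then has two simple zeros. If $h_b>h_a$, then $h_b>e^{-g}$, which forces $t>e^{-g}$. The dominant hopping $b$ then has no zero. Solving $h_b>h_a$ gives, for $\lambda<\lambda_c$,

$$
\begin{aligned}
2t>e^g+e^{-3g}&:\quad\text{all eigenstates are extended},\\
2t<e^g+e^{-3g}&:\quad\text{all eigenstates are multifractal}.
\end{aligned}\tag{24}
$$

The boundary is the curve $\Delta_\gamma=0$ identified in Ref. [11]. The zeros are separated by $\pi^{-1}\arccos(-te^{-g})$. For quadratic $\alpha$ and almost every $g$, the critical phase therefore has the single spectrum (20) with $m=2$, independent of $E$, $\lambda$, $t$ and $g$.

The function $e^g+e^{-3g}$ starts at $2$ and has minimum $4\cdot3^{-3/4}$. For $t\ge1$, including the case $t=2$ of Ref. [11], there is one extended-critical transition as $g$ increases. For $2\cdot3^{-3/4}<t<1$, including $t=0.9$, the sequence is critical, extended, critical. For $t<2\cdot3^{-3/4}$, there is no extended phase.

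The coincidence with $\Delta_\gamma=0$ is a property of this family. Consider instead

$$
a=t+\cos2\pi z,\qquad b=b_0\in(0,\tfrac12),\qquad V=2\lambda\cos2\pi y,\quad|\lambda|<\tfrac12.
$$

Then $I_a\ge-\ln2$ exceeds both $I_b$ and $L_\pm=\ln|\lambda|$. All eigenstates are extended for $t>1$ and multifractal for $0\le t\le1$, although $\Delta_\gamma<0$ throughout. The general criterion is the presence of a zero in the dominant hopping.

## V. Non-reciprocal mosaic quasicrystal

In the mosaic model of Ref. [11], the hoppings equal $1$ and the potential vanishes, except at the sites $j=n\kappa$. There $a_j=1+W\cos2\pi y_n$ and $V_j=2\lambda\cos2\pi y_n$. We take $N$ cells and impose the assumptions of Sec. II on the cell frequency $\kappa\alpha$.

Define polynomials by $s_0=0$, $s_1=1$ and $s_{k+1}=Es_k-s_{k-1}$. Put $\Psi_n=\psi_{n\kappa}$. For $s_\kappa(E)\ne0$, the intermediate amplitudes are

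$$
\psi_{n\kappa+i}=\frac{s_{\kappa-i}\Psi_n+s_i\Psi_{n+1}}{s_\kappa}.
$$

Eliminating them gives

$$
(1+W\cos2\pi y_n)\Psi_{n+1}+\Psi_{n-1}=\big[Es_\kappa-2s_{\kappa-1}-2K_\kappa\cos2\pi y_n\big]\Psi_n,
$$

where $K_\kappa=\lambda s_\kappa+\frac W2s_{\kappa-1}$. This has the form (2), with $L_\pm=\ln|K_\kappa|$ and $I_b=0$. Moreover, $I_a<0$ for $0<W<2$, while $I_a=\ln(W/2)>0$ for $W>2$. Condition (8) becomes

$$
|K_\kappa(E)|<\max(1,W/2),\tag{25}
$$

which is the interior of the mobility ring of Ref. [11].

Let $\Omega$ be a compact subset of this region that avoids the $\kappa-1$ zeros of $s_\kappa$. The intermediate amplitudes are then bounded by $C(|\Psi_n|+|\Psi_{n+1}|)$, so $\psi$ and $\Psi$ have comparable moments.

For $0<W<2$, the dominant hopping is constant, and every eigenstate with eigenvalue in $\Omega$ is extended. This includes $1\le W<2$, where the weaker hopping has zeros. For $W>2$, the dominant hopping has two zeros, and every such eigenstate is multifractal. For quadratic $\alpha$ and almost every $W>2$, the dimensions are given by Eq. (20) with $m=2$ at frequency $\kappa\alpha$.

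## VI. Conclusion

At regular energies, the delocalized states of a non-reciprocal quasiperiodic ring are governed by the dominant hopping alone. They are extended when it has no zero and strictly multifractal when it has one. For quadratic frequencies and typical zeros, their dimensions are independent of the energy, the potential and the weaker hopping.

These results prove the extended-critical transitions observed in Ref. [11] and identify their cause. They extend the envelope formulas of Refs. [13,14] to chains that have no explicit solution, and they exclude the localization threshold proposed in Ref. [14].

The analysis does not cover the line $\Delta_\gamma=0$, the mobility edges themselves, open boundaries, or frequencies with unbounded partial quotients. Equations (20) and (21) determine $D_2$ through approximants with a controlled error, but we have not obtained a closed form for it.
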